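\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[An elementary proof of the Lower Matching Conjecture]
{A short elementary proof of the Lower Matching Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a $d$--regular bipartite graph with $2n$ vertices, and put $p=k/n$.
Csikv\'ari proved that the number of matchings of $G$ with $k$ edges satisfies
$$m_k(G)\geq \binom{n}{k}d^k\left(1-\frac{p}{d}\right)^{nd-k}(1-p)^{-(n-k)}.$$
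This bound settles Friedland's Lower Matching Conjecture and contains
Schrijver's theorem on perfect matchings.

We prove it using only the switching of an alternating path and the inequality
of arithmetic and geometric means. Graph limits and zeros of polynomials play
no role. The same argument covers biregular bipartite graphs. We also give a
short proof of Csikv\'ari's accompanying tightness estimate.
\end{abstract}

\maketitle

\section{Introduction}

Our notation is collected at the start of Section~\ref{prelim}. For now we only
mention that graphs may have parallel edges, and that $m_k(G)$ is the number of
matchings of $G$ with $k$ edges.
\medskip

The subject begins with the following bound for perfect matchings.

\begin{Th}[Schrijver \cite{sch}; the case $d=3$ is due to Voorhoeve \cite{vor}]
\label{Schrijver}
Every $d$--regular bipartite graph $G$ with $2n$ vertices satisfies
$$m_n(G)\geq \left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^n.$$
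\end{Th}

Friedland, Krop and Markstr\"om proposed an extension to all values of $k$.

\begin{Conj}[Lower Matching Conjecture \cite{FKM}] \label{LMC}
If $G$ is a $d$--regular bipartite graph with $2n$ vertices, $0\leq k\leq n$
and $p=k/n$, then
$$m_k(G)\geq \binom{n}{k}^2\left(1-\frac{p}{d}\right)^{nd-k}(dp)^{k}.$$
\end{Conj}

Gurvits \cite{gur2} established this up to a factor $\exp(o(n))$, and
Csikv\'ari \cite{csi} then proved it in a stronger form. The following
functions are needed for the statement.

\begin{Def}
For $0\leq p\leq 1$ put $H(p)=-p\ln p-(1-p)\ln(1-p)$ and
$$\G_d(p)=\frac12\left(p\ln\frac{d}{p}+(d-p)\ln\left(1-\frac{p}{d}\right)
-2(1-p)\ln(1-p)\right).$$
When $p=k/n$, put $p_{\mu}=\binom{n}{k}p^k(1-p)^{n-k}$.
\end{Def}

\begin{Th}[Csikv\'ari \cite{csi}] \label{main}
Let $n,d\geq 1$, $0\leq k\leq n$ and $p=k/n$.

\noindent (a) Every $d$--regular bipartite graph $G$ with $2n$ vertices
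satisfies
$$m_k(G)\geq p_{\mu}\exp(2n\G_d(p)).$$

\noindent (b) If $k<n$, then some $d$--regular bipartite graph $G$ with $2n$
vertices satisfies
$$m_k(G)\leq \sqrt{\frac{1-p/d}{1-p}}\cdot p_{\mu}\exp(2n\G_d(p)).$$
\end{Th}

As in \cite{csi}, the graph in part (b) may have parallel edges; for $d>n$ it
must. Since $2\G_d(p)=2H(p)+2p\ln d-dH(p/d)$ and
$p_{\mu}=\binom nk\exp(-nH(p))$, we have
\begin{equation} \label{rewrite}
p_{\mu}\exp(2n\G_d(p))=\binom{n}{k}d^{2k}
\exp\left(nH\Big(\frac{k}{n}\Big)-ndH\Big(\frac{k}{nd}\Big)\right).
\end{equation}
The bound in Conjecture~\ref{LMC} is this quantity multiplied by
$p_{\mu}\leq 1$, so part (a) implies the conjecture. The case $k=n$ is
Theorem~\ref{Schrijver}. By \eqref{rewrite}, part (a) is in turn the case
$a=b=d$ of the next result.

\begin{Th}[Csikv\'ari \cite{csi}] \label{biregular}
Let $G=(A,B,E)$ be a bipartite graph whose degrees are $a\geq 1$ on $A$ and
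$b\geq 1$ on $B$. For $0\leq k\leq \min(|A|,|B|)$,
$$m_k(G)\geq \binom{|A|}{k}(ab)^k
\exp\left(|B|\,H\Big(\frac{k}{|B|}\Big)-|E|\,H\Big(\frac{k}{|E|}\Big)\right).$$
\end{Th}

The proof in \cite{csi} compares $G$ with the infinite regular tree through a
tower of $2$-lifts. It needs Benjamini--Schramm convergence, a computation on
the tree, the real-rootedness of the matching polynomial and an inequality of
Hoeffding. Lelarge \cite{lel} carried the method of lifts over to irregular
graphs. Gurvits and Leake \cite{GL} found a simpler proof, which rests on their
theory of capacity preserving operators on real stable polynomials. For $k=n$
there are also Schrijver's elementary but intricate argument \cite{sch} and
several proofs by stable polynomials \cite{gur1,AO,CS}.
\bigskip

The purpose of this note is to prove Theorems~\ref{main} and \ref{biregular}
from scratch, with none of these tools. We cut the edges of $G$ in half, one at
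a time, giving the two halves weights with a prescribed product $t$. Switching
an alternating path shows that the weights can be chosen so that each cut
multiplies the weighted number of matchings by at most $1+t$, up to an
arbitrarily small error. When all edges are cut, the count is given by a
product formula, and the inequality of arithmetic and geometric means (AM--GM)
finishes the proof. The size of the matchings is kept under control by adding
$|A|-k$ vertices to one side of $G$.

The ingredients have a history. The scheme of giving each edge two variables
and eliminating the edges one by one, by means of a four-term inequality like
\eqref{switch} below, is due to Anari and Oveis Gharan \cite{AO} and to
Straszak and Vishnoi \cite{SV}; see also \cite{CCM}. These papers are the
closest to ours, and they obtain the four-term inequality from real stability.
Straszak and Vishnoi isolate it under the name \emph{iterated positive
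correlation}, and remark that it seems hard to verify directly. The switching
argument is the classical proof of a correlation inequality of Heilmann and
Lieb \cite{HL}, which was applied to bipartite matchings by Csikv\'ari
\cite{csi2} and by Dong and Jain \cite{DJ}. Adding vertices to fix the size of
a matching is a standard device, and Gurvits \cite{gur2} does it on both sides.

What we add is the observation that, with the extra vertices on one side, every
intermediate stage of the elimination is again a count of matchings in a
bipartite graph. Switching therefore replaces the whole theory of stable
polynomials, and it gives the exact factor $p_\mu$ with no separate estimate
for coefficients.
\bigskip

\textbf{Plan of the paper.} Section~\ref{prelim} contains the notation, two
instances of AM--GM, and the proof of Theorem~\ref{main}(b), on which nothing
else depends. Section~\ref{cutting} contains the main lemma. The lower bounds
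are deduced in Section~\ref{finish}.

\section{Preliminaries and notation} \label{prelim}

Graphs are finite and loopless, and parallel edges count as different edges. We
write $G=(A,B,E)$ for a bipartite graph with colour classes $A$ and $B$. We use
the conventions $0\ln 0=0$ and $0^0=1$. The $k$-th elementary symmetric
polynomial is denoted by $\sigma_k$.

Let $K$ be a graph with positive edge weights and with a specified set of
\emph{required} vertices. A matching of $K$ is \emph{admissible} if it covers
every required vertex. The weight of a matching is the product of the weights
of its edges, and $Z(K)$ is the total weight of the admissible matchings.

\begin{Lemma} \label{amgm}
Let $X_1,\dots,X_n>0$, $0\leq k\leq n$ and $p=k/n$. Then
$$\sigma_k(X_1,\dots,X_n)\geq \binom{n}{k}\prod_{i=1}^nX_i^{p}
\qquad\text{and}\qquad
\prod_{i=1}^n(1+X_i)\geq \exp(nH(p))\prod_{i=1}^nX_i^{p}.$$
\end{Lemma}

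\begin{proof}
The first inequality is AM--GM for the $\binom nk$ terms of $\sigma_k$, since
each variable occurs in a fraction $p$ of them. The second is obvious for
$p\in\{0,1\}$. Otherwise weighted AM--GM gives
$1+X_i\geq \big(\frac{1}{1-p}\big)^{1-p}\big(\frac{X_i}{p}\big)^p
=\exp(H(p))X_i^p$.
\end{proof}

\subsection{Random graphs}

The upper bound comes from the first moment computation of \cite{FKM}, as it
does in \cite{csi}. In place of the error terms in Stirling's formula we use
the monotonicity of one sequence; the power series below is familiar from
\cite{rob}.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take two classes of $n$ vertices, attach $d$ half-edges to every vertex, and
join the half-edges of the two classes by a uniformly random bijection. There
are $\binom nk^2d^{2k}k!$ potential matchings with $k$ edges, and each is
present with probability $(nd-k)!/(nd)!$. So some outcome $G$ has
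$m_k(G)\leq \binom nk^2d^{2k}/\binom{nd}{k}$. For integers $N>k$ put
$$\gamma(N)=\sqrt{1-\frac kN}\,\binom Nk\exp\left(-NH\Big(\frac kN\Big)\right)
=\frac{k^k}{k!}\cdot\frac{N!}{N^{N+1/2}}\cdot\frac{(N-k)^{N-k+1/2}}{(N-k)!}.$$
By \eqref{rewrite}, the bound on $m_k(G)$ reads
$$m_k(G)\leq \frac{\gamma(n)}{\gamma(nd)}\cdot\sqrt{\frac{1-p/d}{1-p}}\cdot
p_{\mu}\exp(2n\G_d(p)).$$
Now $\ln\gamma(N+1)-\ln\gamma(N)=\varphi(N-k)-\varphi(N)$, where
$$\varphi(x)=\left(x+\frac12\right)\ln\left(1+\frac1x\right)
=\sum_{j=0}^{\infty}\frac{1}{(2j+1)(2x+1)^{2j}}$$
is decreasing for $x>0$. Hence $\gamma(n)\leq\gamma(nd)$.
\end{proof}

\section{Cutting the edges} \label{cutting}

\begin{Def}
To \emph{cut} an edge $uv$ with weights $x,y>0$ is to delete it, add two new
vertices $u'$ and $v'$, and add pendant edges $uu'$ of weight $x$ and $vv'$ of
weight $y$. The set of required vertices is unchanged.
\end{Def}

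A bipartite graph remains bipartite after a cut, with $u'$ in the class of $v$
and $v'$ in the class of $u$.

\begin{Lemma} \label{mainlemma}
Let $K$ be a bipartite graph with positive edge weights and any set of required
vertices. Let $K(x,y)$ be obtained from $K$ by cutting an edge $uv$ of weight
$1$ with weights $x,y$. Then for every $t>0$,
$$\inf_{xy=t}Z(K(x,y))\leq (1+t)Z(K).$$
\end{Lemma}

\begin{proof}
Divide the admissible matchings of $K(1,1)$ into four families $\M_{ij}$, where
$i\in\{0,1\}$ records whether $uu'$ is used and $j\in\{0,1\}$ records whether
$vv'$ is used. Let $Z_{ij}$ be the total weight of $\M_{ij}$. Using both
pendant edges amounts to using the original edge, so
$$Z(K)=Z_{00}+Z_{11}\qquad\text{and}\qquad
Z(K(x,y))=Z_{00}+Z_{10}x+Z_{01}y+Z_{11}xy.$$
We claim that
\begin{equation} \label{switch}
Z_{10}Z_{01}\leq Z_{00}Z_{11}.
\end{equation}
Let $M\in\M_{10}$ and $N\in\M_{01}$. The component of the symmetric difference
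$M\triangle N$ containing $uu'$ is an alternating path $P$ that starts at the
leaf $u'$. It does not contain $vv'$. Indeed, otherwise it would end at the
leaf $v'$, with its first edge in $M$ and its last edge in $N$. It would then
have even length, although $u'$ and $v'$ lie in different colour classes.

Exchange the edges of $M$ and $N$ along $P$, obtaining the matchings
$M'=M\triangle P$ and $N'=N\triangle P$. The multiset union of the two
matchings has not changed. Hence the product of their weights is the same, and
each required vertex is still covered by both. Thus
$(M',N')\in\M_{00}\times\M_{11}$. The map $(M,N)\mapsto(M',N')$ is injective,
because $M'\triangle N'=M\triangle N$ determines $P$. This proves
\eqref{switch}.

By \eqref{switch} and AM--GM,
$$\inf_{xy=t}\,(Z_{10}x+Z_{01}y)=2\sqrt{tZ_{10}Z_{01}}
\leq 2\sqrt{tZ_{00}Z_{11}}\leq tZ_{00}+Z_{11},$$
where the first equality also holds if $Z_{10}Z_{01}=0$. Adding
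$Z_{00}+tZ_{11}$ to both sides gives the lemma.
\end{proof}

\begin{Cor} \label{allcut}
Let $G=(A,B,E)$ be a bipartite graph, $0\leq k\leq |A|$ and $t>0$. Then
$$(1+t)^{|E|}\,m_k(G)\geq
\inf\ \sigma_k(X_u:u\in A)\prod_{v\in B}(1+Y_v).$$
Here $X_u=\sum_{e\ni u}x_e$ and $Y_v=\sum_{e\ni v}y_e$, and the infimum is over
all positive numbers $x_e,y_e$ with $x_ey_e=t$ for every $e\in E$.
\end{Cor}

\begin{proof}
Form a bipartite graph $K$ from $G$ by adding a set $D$ of $r=|A|-k$ new
vertices, each joined to every vertex of $A$. Give all edges weight $1$, and
let $A\cup D$ be the set of required vertices. An admissible matching consists
of a $k$-edge matching of $G$ and a bijection between $D$ and the remaining $r$
vertices of $A$. Hence $Z(K)=r!\,m_k(G)$.

Cut the edges $e\in E$ one after another with weights $x_e,y_e$, where $x_e$ is
the weight of the pendant edge attached to $A$. The edges at $D$ are left
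intact. Let $K_i$ be the graph after $i$ cuts. Lemma~\ref{mainlemma} applies to
$K_i$ whatever weights were used in the earlier cuts, so
$\inf Z(K_{i+1})\leq(1+t)\inf Z(K_i)$. Therefore
$$\inf Z(K_{|E|})\leq (1+t)^{|E|}\,r!\,m_k(G).$$
An admissible matching of $K_{|E|}$ is specified by a $k$-set $S\subseteq A$, a
bijection between $D$ and $A\setminus S$, one pendant edge at each vertex of
$S$, and at most one pendant edge at each vertex of $B$. Thus
$$Z(K_{|E|})=r!\,\sigma_k(X_u:u\in A)\prod_{v\in B}(1+Y_v),$$
and we divide by $r!$.
\end{proof}

\section{Proof of the Lower Matching Conjecture} \label{finish}

\begin{proof}[Proof of Theorem~\ref{biregular} and Theorem~\ref{main}(a)]
Let $t>0$, and let $x_e,y_e$ be as in Corollary~\ref{allcut}. By AM--GM,
$X_u\geq a\prod_{e\ni u}x_e^{1/a}$ and $Y_v\geq b\prod_{e\ni v}y_e^{1/b}$.
Since $a|A|=b|B|=|E|$, it follows that
$$\prod_{u\in A}X_u^{k/|A|}\prod_{v\in B}Y_v^{k/|B|}
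\geq (ab)^k\prod_{e\in E}(x_ey_e)^{k/|E|}=(abt)^k.$$
Apply the first inequality of Lemma~\ref{amgm} to the numbers $X_u$ and the
second to the numbers $Y_v$. Corollary~\ref{allcut} then gives
$$m_k(G)\geq \binom{|A|}{k}(ab)^k\exp\left(|B|\,H\Big(\frac{k}{|B|}\Big)\right)
\cdot\frac{t^k}{(1+t)^{|E|}}.$$
For $t=q/(1-q)$ the last factor is $q^k(1-q)^{|E|-k}$. In this form the
inequality holds for all $0<q<1$, and by continuity for $q\in\{0,1\}$ too. The
choice $q=k/|E|$ turns the factor into $\exp(-|E|\,H(k/|E|))$, which proves
Theorem~\ref{biregular}. By \eqref{rewrite}, the case $a=b=d$ is
Theorem~\ref{main}(a).
\end{proof}

\begin{Rem}
The polynomials $\sigma_k(X_u:u\in A)$ and $\prod_{v\in B}(1+Y_v)$ are real
stable in the variables $x_e$ and $y_e$. So one could also reach
Theorem~\ref{biregular} by inserting them into the inequality of Anari and
Oveis Gharan \cite[Theorem~1.1]{AO}. That route needs the stability of
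$\sigma_k$, the preservation of stability under real specialization and under
the operators $1-\partial_i\partial_j$, and the passage from stability to
\eqref{switch}. The alternating path in Lemma~\ref{mainlemma} does the work of
all of these.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AO} N. Anari and S. Oveis Gharan, \emph{A generalization of permanent
inequalities and applications in counting and optimization}, Proc. STOC 2017;
arXiv:1702.02937.

\bibitem{CCM} M. Chertkov, V. Chernyak and Y. Maximov, \emph{Gauges, loops, and
polynomials for partition functions of graphical models}, arXiv:1811.04713.

\bibitem{csi} P. Csikv\'ari, \emph{Lower matching conjecture, and a new proof
of Schrijver's and Gurvits's theorems}, J. Eur. Math. Soc. \textbf{19} (2017),
1811--1844; arXiv:1406.0766.

\bibitem{csi2} P. Csikv\'ari, \emph{Matchings in vertex-transitive bipartite
graphs}, Israel J. Math. \textbf{215} (2016), 99--134; arXiv:1407.5409.

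\bibitem{CS} P. Csikv\'ari and \'A. Schweitzer, \emph{Short survey on stable
polynomials, orientations and matchings}, arXiv:2006.16847.

\bibitem{DJ} D. Dong and V. Jain, \emph{A deterministic $(1+\varepsilon)^n$
approximation for the permanent of a nonnegative matrix}, arXiv:2609.11049.

\bibitem{FKM} S. Friedland, E. Krop and K. Markstr\"om, \emph{On the number of
matchings in regular graphs}, Electron. J. Combin. \textbf{15} (2008), R110.

\bibitem{gur1} L. Gurvits, \emph{Van der Waerden/Schrijver--Valiant like
conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem
for all}, Electron. J. Combin. \textbf{15} (2008), R66.

\bibitem{gur2} L. Gurvits, \emph{Unleashing the power of Schrijver's
permanental inequality with the help of the Bethe approximation},
arXiv:1106.2844.

\bibitem{GL} L. Gurvits and J. Leake, \emph{Counting matchings via capacity
preserving operators}, Combin. Probab. Comput. \textbf{30} (2021);
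arXiv:1804.04351.

\bibitem{HL} O. J. Heilmann and E. H. Lieb, \emph{Theory of monomer-dimer
systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{lel} M. Lelarge, \emph{Counting matchings in irregular bipartite
graphs and random lifts}, Proc. SODA 2017; arXiv:1507.04739.

\bibitem{rob} H. Robbins, \emph{A remark on Stirling's formula}, Amer. Math.
Monthly \textbf{62} (1955), 26--29.

\bibitem{sch} A. Schrijver, \emph{Counting $1$-factors in regular bipartite
graphs}, J. Combin. Theory Ser. B \textbf{72} (1998), 122--135.

\bibitem{SV} D. Straszak and N. K. Vishnoi, \emph{Belief propagation, Bethe
approximation and polynomials}, IEEE Trans. Inform. Theory \textbf{65} (2019);
arXiv:1708.02581.

\bibitem{vor} M. Voorhoeve, \emph{A lower bound for the permanents of certain
$(0,1)$-matrices}, Indag. Math. \textbf{41} (1979), 83--86.

\end{thebibliography}

\end{document}
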